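\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\wcol}{wcol}
\DeclareMathOperator{\conv}{conv}
\let\leq\leqslant
\let\geq\geqslant

\begin{document}
\title{Sparsity, intervals, and dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a one-page proof of a theorem of Joret, Micek, and Wiechert: if the cover graph of a poset is taken from a fixed class with bounded expansion, then its dimension is bounded in terms of its height. The proof writes down an embedding into $\R^d$ and verifies it by examining a single walk in the cover graph. It uses neither reversible sets nor alternating cycles. For height $h$ it gives dimension at most $c\,2^c$, where $c$ is the weak $(3h-3)$-coloring number of the cover graph. This improves the bound $4^c$ of Joret, Micek, Ossona de Mendez, and Wiechert, and the base $2$ is optimal.
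\end{abstract}
\maketitle

\section{Introduction}

\subsection{Dimension, height, and cover graphs}
The \emph{dimension} $\dim(P)$ of a finite poset $P$ counts the real coordinates needed to describe its order. It is the smallest $d\geq1$ for which some map $f\colon P\to\R^d$ has the property that $x\leq y$ in $P$ exactly when $f(x)\leq f(y)$ in every coordinate. The \emph{height} of $P$ is the number of points in a longest chain, and the \emph{cover graph} of $P$ is its Hasse diagram with the directions forgotten.

Posets of height $2$ can have arbitrarily large dimension~\cite{DM41}, and so can posets with planar cover graphs~\cite{Kel81}. Joret, Micek, and Wiechert showed that small height and a sparse cover graph together do keep the dimension small, for a very general notion of sparsity.

\begin{theorem}[\cite{JMW}]\label{thm:main}
Let $\calC$ be a graph class with bounded expansion and let $h\geq1$. There is an integer $d$ such that $\dim(P)\leq d$ whenever $P$ has height at most $h$ and its cover graph lies in $\calC$.
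\end{theorem}

The purpose of this paper is to give a simpler proof of this theorem.

\subsection{Background}
The planar case of Theorem~\ref{thm:main} is due to Streib and Trotter~\cite{ST14}. It was followed by the cases of bounded treewidth~\cite{JMMTWW} and of an excluded topological minor~\cite{Wal17,MW17}. The general case was settled in~\cite{JMW} by means of centered colorings and laminar families. Witkowski~\cite{Wit} has recently proved the converse for classes closed under subgraphs.

The simplest earlier proof that we know of is due to Joret, Micek, Ossona de Mendez, and Wiechert~\cite[Theorem~2]{JMOW}. They show that $\dim(P)\leq4^c$, where $c$ is the weak $(3h-3)$-coloring number of the cover graph. After coloring the points greedily, they give each incomparable pair a signature made of three sets of colors, obtained by comparing a weakly reachable upset with a weakly reachable downset. They then suppose that the pairs of one signature contain an alternating cycle, choose an extremal chain for each link of the cycle, choose an extremal link, and reach a contradiction in each of two cases.

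\subsection{Bounds}
Our proof gives $\dim(P)\leq c\,2^c$ for the same parameter $c$ (Theorem~\ref{thm:wcol}). This is smaller than $4^c$ for every $c\geq1$, and already for height $3$ it is tight up to a factor $O(c^{3/2})$ (Proposition~\ref{prop:lower}). A variant of the construction recovers the explicit bound of~\cite{JMW} in terms of centered colorings (Theorem~\ref{thm:centered}).

\subsection{Proof overview}
We classify points rather than pairs. Each point $y$ gets a set of colors, its \emph{type}, and for each color $t$ in the type a representative $w_t(y)\leq y$. The key lemma says that all points of one type above a point $x$ have a common representative, which is itself above $x$. The coordinates of $x$ then just record, for each type and color, the two extreme representatives of the points above $x$. Signatures of pairs, reversible sets, and alternating cycles all disappear. The only outside result is the one used in~\cite{JMOW}: Zhu's theorem that weak coloring numbers are bounded on classes with bounded expansion.

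Several ingredients are borrowed. The greedy coloring, the sets $W(y)$ below, and the use of a walk made of three covering chains come from~\cite{JMOW}. The connection between dimension and containment of intervals goes back to Dushnik and Miller~\cite{DM41}. Esperet and Wiechert~\cite{EW18} bound boxicity by reading each color class in both directions, and Ne\v{s}et\v{r}il, Ossona de Mendez, Pilipczuk, and Zhu~\cite{NOPZ} cluster graph powers according to the leftmost vertex of a ball. What we believe to be new is Lemma~\ref{lem:key}, in which the leftmost point is chosen relative to a single type, and the embedding that results from it.

Section~\ref{sec:prelim} contains the definitions and the lower bound. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. Sections~\ref{sec:centered} and~\ref{sec:remarks} are supplements on which that proof does not depend.

\section{Definitions and preliminaries}\label{sec:prelim}

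\subsection{Posets}
Posets and graphs are finite and non-empty, and $[k]$ stands for $\set{1,\dots,k}$. A point $y$ \emph{covers} a point $x$ if $x<y$ and no point lies strictly between them; such pairs are the edges of the cover graph. A \emph{covering chain from $x$ to $y$} is a sequence $x=z_0,\dots,z_\ell=y$, with $\ell\geq0$, in which each point covers the preceding one. One exists exactly when $x\leq y$. In a poset of height at most $h$, it is a path with at most $h-1$ edges in the cover graph.

An \emph{interval} is a closed bounded interval of $\R$, possibly empty or a single point. For a finite set $S\subseteq\R$, let $\conv S$ be the smallest interval containing $S$.

\begin{observation}\label{obs:intervals}
Suppose that each point $x$ of a poset $P$ is given intervals $I_1(x),\dots,I_m(x)$ so that $x\leq y$ if and only if $I_i(x)\supseteq I_i(y)$ for all $i\in[m]$. Then $\dim(P)\leq2m$.
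\end{observation}
\begin{proof}
Encode $[a,b]$ by $(a,-b)$ and the empty interval by $(M,M)$, where $M$ exceeds the absolute values of all endpoints in use. This turns $\supseteq$ into the coordinatewise order $\leq$ on $\R^2$.
\end{proof}

\subsection{Sparse graph classes}
A \emph{depth-$r$ minor} of a graph $G$ is a simple graph obtained from a subgraph of $G$ by contracting disjoint connected subgraphs of radius at most $r$. A class $\calC$ has \emph{bounded expansion}~\cite{NOdM08} if, for each $r\geq0$, the depth-$r$ minors of its members have bounded average degree.

Arrange the vertices of $G$ from left to right by an injection $\pi\colon V(G)\to\R$. A vertex $u$ is \emph{weakly $r$-reachable} from $v$ if some walk from $v$ to $u$ with at most $r$ edges has $u$ as its leftmost vertex. (Asking for a path gives the same notion, and $u=v$ is allowed.) The \emph{weak $r$-coloring number} $\wcol_r(G)$, introduced by Kierstead and Yang~\cite{KY03}, is the least $c$ such that, for some $\pi$, at most $c$ vertices are weakly $r$-reachable from each vertex.

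\begin{theorem}[Zhu~\cite{Zhu09}]\label{thm:zhu}
A class $\calC$ has bounded expansion if and only if $\sup_{G\in\calC}\wcol_r(G)$ is finite for every $r\geq0$.
\end{theorem}

\subsection{Posets with exponential dimension}
The following example, for which we claim no novelty, shows what kind of bound one can hope for.

\begin{proposition}\label{prop:lower}
For every $k\geq2$ there is a poset of height $3$ and dimension at least $\binom{k}{\lfloor k/2\rfloor}$ whose cover graph $G$ has $\wcol_r(G)\leq k+1$ for all $r$.
\end{proposition}
\begin{proof}
Take points $z_1,\dots,z_k$, and points $a_S,b_S$ for each $S\subseteq[k]$ of size $\lfloor k/2\rfloor$. Generate the order by $a_S<z_i$ for $i\in S$ and $z_i<b_S$ for $i\notin S$. Then $a_S<b_T$ if and only if $S\neq T$. In an embedding, each $S$ needs a coordinate in which $a_S$ exceeds $b_S$. Distinct sets $S,T$ cannot share this coordinate, as its values would satisfy $a_S\leq b_T<a_T\leq b_S<a_S$. This gives the bound on the dimension.

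Now place $z_1,\dots,z_k$ to the left of all other points. Every edge of $G$ contains some $z_i$, so only $v,z_1,\dots,z_k$ can be weakly reachable from a point $v$.
\end{proof}

\section{Proof of main theorem}\label{sec:proof}

In view of Theorem~\ref{thm:zhu}, Theorem~\ref{thm:main} is a consequence of the following bound.

\begin{theorem}\label{thm:wcol}
Let $P$ be a poset of height at most $h$ with cover graph $G$, and let $c=\wcol_{3h-3}(G)$. Then
\[
\dim(P)\leq c\,2^c.
\]
\end{theorem}

\subsection{Types and representatives}
Fix an arrangement $\pi$ that attains $c$. Going from left to right, give each point $v$ a color $\phi(v)\in[c]$ that differs from the colors of the at most $c-1$ other points weakly $(3h-3)$-reachable from $v$. In other words:
\begin{equation}\tag{$*$}\label{eq:walk}
\parbox{0.85\textwidth}{if a walk with at most $3h-3$ edges has its leftmost point at one of its ends, and its two ends have the same color, then its ends coincide.}
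\end{equation}

Let $W(y)$ be the set of points $w$ such that some covering chain from $w$ to $y$ has $w$ as its leftmost point. The \emph{type} of $y$ is the set of colors $\phi(W(y))$. It is non-empty, because $y\in W(y)$. For each color $t$ in the type of $y$, choose a point $w_t(y)\in W(y)$ of color $t$. Note that $w_t(y)\leq y$.

\subsection{A lemma on upsets}

\begin{lemma}\label{lem:key}
Let $x\in P$ and $B\subseteq[c]$, and suppose that the set $Y$ of points $y\geq x$ of type $B$ is non-empty. Then there are a color $t\in B$ and a point $z\geq x$ such that $w_t(y)=z$ for all $y\in Y$.
\end{lemma}
\begin{proof}
Among all points on covering chains from $x$ to points of $Y$, let $z$ be the leftmost. Say $z$ lies on a covering chain $Q$ from $x$ to $y_0\in Y$. The part of $Q$ from $z$ to $y_0$ shows that $z\in W(y_0)$, so $t:=\phi(z)$ belongs to $B$.

Given $y\in Y$, walk from $z$ down to $x$ along $Q$, then up to $y$ along any covering chain, and then down to $w_t(y)$ along a covering chain whose leftmost point is $w_t(y)$. The first two parts contain no point to the left of $z$, and the third contains no point to the left of $w_t(y)$. So the leftmost point of the walk is one of its ends. The walk has at most $3h-3$ edges and both ends have color $t$, hence $w_t(y)=z$ by~\eqref{eq:walk}.
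\end{proof}

\subsection{The embedding}
For $t\in B\subseteq[c]$ and $x\in P$, let
\[
I_{B,t}(x):=\conv\set{\pi(w_t(u))\mid u\geq x\text{ and $u$ has type }B}.
\]
If $x\leq y$, then $I_{B,t}(x)\supseteq I_{B,t}(y)$ for all $B$ and $t$, since $u\geq y$ implies $u\geq x$.

Conversely, suppose that all these inclusions hold, and let $B$ be the type of $y$. Then
\[
\pi(w_t(y))\in I_{B,t}(y)\subseteq I_{B,t}(x)\qquad\text{for every }t\in B.
\]
In particular, some point $u\geq x$ has type $B$. Lemma~\ref{lem:key} now gives $t\in B$ and $z\geq x$ with $I_{B,t}(x)=\set{\pi(z)}$. Therefore $x\leq z=w_t(y)\leq y$.

There are $c\,2^{c-1}$ pairs $(B,t)$, so $\dim(P)\leq c\,2^c$ by Observation~\ref{obs:intervals}. Theorems~\ref{thm:wcol} and~\ref{thm:main} are proved.\qed

\section{Centered colorings}\label{sec:centered}

A vertex coloring is \emph{$p$-centered} if every connected subgraph with fewer than $p$ colors has a color that occurs in it exactly once. In~\cite[Theorem~3]{JMW}, Theorem~\ref{thm:main} is obtained in the quantitative form below, which can also be proved with intervals. The configuration of six chains that we use is the one in the laminarity lemma of~\cite{JMW}, whose method is credited there to Reidl, S\'anchez Villaamil, and Stavropoulos~\cite{RSS}. Here that configuration is the only place where the coloring is used.

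\begin{theorem}[\cite{JMW}]\label{thm:centered}
Let $P$ have height at most $h$. If some $2h$-centered coloring of its cover graph has $c$ colors, then $\dim(P)\leq2^{2(c+1)^h}$.
\end{theorem}
\begin{proof}
The \emph{palette} of a covering chain is its set of colors. Palettes are non-empty and have size at most $h$, so their number $N$ is at most $(c+1)^h-1$. Let $\calA(x)$ and $\calB(x)$ be the families of palettes of the covering chains that start at $x$ and that end at $x$, respectively.

Fix two families $\calA,\calB$ of palettes, and let $X=\set{x\mid\calA(x)=\calA}$ and $Y=\set{y\mid\calB(y)=\calB}$. We work in the disjoint union $X\sqcup Y$, where a point of both sets appears twice. A \emph{$\sigma$-chain of $u$} is a covering chain with palette $\sigma$ that starts at $u$ if $u$ is taken from $X$, and ends at $u$ if $u$ is taken from $Y$. Every $u$ has a $\sigma$-chain for every $\sigma\in\calA\cap\calB$. Write $u\sim v$ if $u=v$ or, for some $\sigma\in\calA\cap\calB$, a $\sigma$-chain of $u$ meets a $\sigma$-chain of $v$.

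For $x\in X$ and $y\in Y$, we have $x\sim y$ if and only if $x\leq y$. Indeed, a meeting point lies between $x$ and $y$. Conversely, a covering chain from $x$ to $y$ has a palette $\sigma\in\calA\cap\calB$ and is a $\sigma$-chain of both.

The relation $\sim$ is transitive. To see this, let $u\sim v$ be witnessed by two $\sigma$-chains and $v\sim w$ by two $\tau$-chains, and add a $\tau$-chain of $u$ and a $\sigma$-chain of $w$. The union of these six chains is connected. It has at most $2h-1$ colors, since $\sigma$ and $\tau$ share the color of $v$. Thus some color occurs on it exactly once. If this color is in $\sigma$, then the $\sigma$-chains of $u$ and $w$ meet; otherwise their $\tau$-chains meet.

Number the equivalence classes of $\sim$, let $\lambda(u)$ be the number of the class of $u$, and for $p\in P$ put
\[
I_{\calA,\calB}(p):=\conv\set{\lambda(u)\mid u\in Y,\ u\geq p}.
\]
If $x\leq y$, then $I_{\calA,\calB}(x)\supseteq I_{\calA,\calB}(y)$ for all $\calA,\calB$. If $x\not\leq y$, take $\calA=\calA(x)$ and $\calB=\calB(y)$, so that $x\in X$ and $y\in Y$. Then $I_{\calA,\calB}(x)\subseteq\set{\lambda(x)}$, while $I_{\calA,\calB}(y)$ contains $\lambda(y)\neq\lambda(x)$. Observation~\ref{obs:intervals} gives $\dim(P)\leq2\cdot4^N<2^{2(c+1)^h}$.
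\end{proof}

\section{Concluding remarks}\label{sec:remarks}

At the price of a larger bound, the radius $3h-3$ in Theorem~\ref{thm:wcol} can be lowered to $2h-2$. Color greedily for this radius with $c'=\wcol_{2h-2}(G)$ colors, and append to the color of each point the size of a longest chain ending at it. In the proof of Lemma~\ref{lem:key}, the points $z$ and $w_t(y)$ then share this size, say $j$. So the walk has at most $(j-1)+(h-1)+(h-j)=2h-2$ edges. The rest of the proof is unchanged and gives $\dim(P)\leq c'h\,2^{c'h}$.

For $h\geq2$, no smaller radius suffices. Replace each edge of $K_n$ by a path with $2h-2$ edges that ascends from both ends to its midpoint. This is the diagram of a poset of height $h$. It contains the vertex--edge incidence poset of $K_n$, whose dimension tends to infinity with $n$~\cite{DM41}. Place the original vertices leftmost. A path with at most $2h-3$ edges contains at most one of them, which is then its leftmost point. Hence the points weakly $(2h-3)$-reachable from any given point lie on a single subdivided edge, and $\wcol_{2h-3}\leq2h-1$.

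Theorem~\ref{thm:wcol} and Proposition~\ref{prop:lower} determine the exponential rate of growth, but leave a polynomial gap.

\begin{problem}
Fix $h\geq3$. Among posets of height at most $h$ whose cover graphs satisfy $\wcol_{3h-3}\leq c$, the largest dimension is $\Omega(2^c/\sqrt{c})$ and at most $c\,2^c$. What is its order of magnitude?
\end{problem}

\begin{thebibliography}{99}

\bibitem{DM41}
B.~Dushnik and E.~W. Miller.
Partially ordered sets.
\emph{Amer. J. Math.}, 63:600--610, 1941.

\bibitem{EW18}
L.~Esperet and V.~Wiechert.
Boxicity, poset dimension, and excluded minors.
\emph{Electron. J. Combin.}, 25(4), 2018. arXiv:1804.00850.

\bibitem{JMMTWW}
G.~Joret, P.~Micek, K.~G. Milans, W.~T. Trotter, B.~Walczak, and R.~Wang.
Tree-width and dimension.
\emph{Combinatorica}, 36:431--450, 2016.

\bibitem{JMOW}
G.~Joret, P.~Micek, P.~Ossona de Mendez, and V.~Wiechert.
Nowhere dense graph classes and dimension.
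\emph{Combinatorica}, 39:1055--1079, 2019. arXiv:1708.05424.

\bibitem{JMW}
G.~Joret, P.~Micek, and V.~Wiechert.
Sparsity and dimension.
\emph{Combinatorica}, 38:1129--1148, 2018. arXiv:1507.01120.

\bibitem{Kel81}
D.~Kelly.
On the dimension of partially ordered sets.
\emph{Discrete Math.}, 35:135--156, 1981.

\bibitem{KY03}
H.~A. Kierstead and D.~Yang.
Orderings on graphs and game coloring number.
\emph{Order}, 20:255--264, 2003.

\bibitem{MW17}
P.~Micek and V.~Wiechert.
Topological minors of cover graphs and dimension.
\emph{J. Graph Theory}, 86:295--314, 2017.

\bibitem{NOdM08}
J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez.
Grad and classes with bounded expansion I. Decompositions.
\emph{European J. Combin.}, 29:760--776, 2008.

\bibitem{NOPZ}
J.~Ne\v{s}et\v{r}il, P.~Ossona de Mendez, M.~Pilipczuk, and X.~Zhu.
Clustering powers of sparse graphs.
\emph{Electron. J. Combin.}, 27(4), 2020. arXiv:2003.03605.

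\bibitem{RSS}
F.~Reidl, F.~S\'anchez Villaamil, and K.~Stavropoulos.
Characterising bounded expansion by neighbourhood complexity.
arXiv:1603.09532.

\bibitem{ST14}
N.~Streib and W.~T. Trotter.
Dimension and height for posets with planar cover graphs.
\emph{European J. Combin.}, 35:474--489, 2014.

\bibitem{Wal17}
B.~Walczak.
Minors and dimension.
\emph{J. Combin. Theory Ser. B}, 122:668--689, 2017.

\bibitem{Wit}
M.~Witkowski.
Poset dimension characterizes bounded expansion.
arXiv:2612.49318.

\bibitem{Zhu09}
X.~Zhu.
Colouring graphs with bounded generalized colouring number.
\emph{Discrete Math.}, 309:5562--5568, 2009.

\end{thebibliography}
\end{document}
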